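# The optimal complexity of the 1-center problem in spaces of curvature bounded above

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon and Nielsen approximate the smallest ball enclosing a subset of a Riemannian manifold using two operations: measuring a distance, and finding a point on a geodesic segment. For $n$ points in a Hadamard space, the best previous bound for a $(1+\varepsilon)$-approximation is $O(n/\varepsilon)$ operations. We prove that the randomized complexity is

$$\Theta\big(n\varepsilon^{-1/3}+\varepsilon^{-1}\big),$$

with absolute constants and no logarithmic factors. Deterministic algorithms need $\Omega(n\varepsilon^{-1/2})$ operations. The upper bound extends to CAT($\kappa$) spaces in the whole range of radii below $\pi/(2\sqrt\kappa)$. This covers the setting of Arnaudon and Nielsen, with no lower curvature bound.

## 1. Introduction

Let $A$ be a nonempty compact subset of a metric space $(X,d)$, and put

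$$H(x)=\max_{a\in A}d(x,a),\qquad r=\inf_X H .$$

In all the settings below, $H$ has a unique minimizer $c$, the *1-center*. A point $x$ is an *$\varepsilon$-center* if $H(x)\le(1+\varepsilon)r$. We write $[u,v]_t$ for the point on the geodesic from $u$ to $v$ at distance $t\,d(u,v)$ from $u$. A *Hadamard space* is a complete CAT(0) space. Examples are hyperbolic space, the manifold of positive definite matrices, and the space of phylogenetic trees.

**Model.** For $A=\{a_1,\dots,a_n\}$, an algorithm initially holds names for the $a_i$. An *operation* takes two points $u,v$ that the algorithm holds and does one of two things:

- it returns $d(u,v)$; or
- it returns a name for $[u,v]_t$, for a chosen $t\in[0,1]$.

The output must be a point that the algorithm holds. These are exactly the primitives of the algorithm in [AN].

### Previous results

Arnaudon and Nielsen [AN] extended the farthest-point iteration of Bădoiu and Clarkson [BC] to complete Riemannian manifolds $M$. They assume that the sectional curvature lies in $[-\beta^2,\kappa]$ and that

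$$A\subset B(o,R),\qquad R<\tfrac12\min\{\operatorname{inj}M,\ \pi/\sqrt\kappa\}. \tag{1}$$

Their main theorem states that the iterates converge to $c$. Their best rate is $d(x_k,c)=O(k^{-1/2})$. It requires step sizes tuned to a non-explicit growth constant, and its constants depend on $\beta$. Each iteration costs $\Theta(n)$ operations.

The known bounds for finding an $\varepsilon$-center are as follows.

| Source | Space | Operations |
|---|---|---|
| Arnaudon–Nielsen [AN] | manifolds as above | $O(n\varepsilon^{-2})$, instance-dependent constant |
| Lewis–López-Acedo–Nicolae [LLN] | Hadamard spaces with extendable geodesics | $O(n\varepsilon^{-2})$ |
| Criscitiello–Kim [CK] | Hadamard manifolds | $O(n\varepsilon^{-1})$ |
| Goodwin–Lewis [GL], 2026 | all Hadamard spaces | $O(n\varepsilon^{-1})$ |
| Goodwin–Lewis [GL], 2026 | complete CAT($\kappa$), diameter $<\pi/(2\sqrt\kappa)$ | $O(n\varepsilon^{-2})$ |

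More is known in Euclidean space. The maximum of $n$ Lipschitz convex functions can be minimized with $\tilde O(n\varepsilon^{-2/3}+\varepsilon^{-2})$ queries [CJJS1, ACJJS]. An $\varepsilon$-center in $\mathbb R^m$ can be found in time $\tilde O(nm+m/\varepsilon+nm^{2/3}\varepsilon^{-1/3})$ [CJJS2]. So the exponent $1/3$ has Euclidean precedents, which are proved using the linear structure.

### New results

All implied constants below are absolute.

**Theorem 1 (upper bound).** There is a randomized algorithm with the following property. Given $n$ points in any Hadamard space and $0<\varepsilon\le1$, it uses $O(n\varepsilon^{-1/3}+\varepsilon^{-1})$ operations and returns an $\varepsilon$-center with probability at least $3/4$.

Every $\varepsilon$-center lies within $\sqrt{3\varepsilon}\,r$ of $c$, by (3) below. Taking the best of $O(\log(1/\delta))$ runs reduces the failure probability to $\delta$.

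**Theorem 2 (lower bounds).** Let $n\ge3$ and $0<\varepsilon\le2^{-10}$. Consider algorithms that find an $\varepsilon$-center of $n$ points in every Hadamard space.

- **(a)** There is an instance with three distinct points on which no sequence of at most $1/(192\varepsilon)$ operations produces an $\varepsilon$-center.
- **(b)** Every randomized algorithm with success probability at least $1/2$ needs $\Omega(n\varepsilon^{-1/3}+\varepsilon^{-1})$ operations in the worst case.
- **(c)** Every deterministic algorithm needs $\Omega(n\varepsilon^{-1/2})$ operations in the worst case.

Thus Theorem 1 is optimal jointly in $n$ and $\varepsilon$, and it cannot be derandomized.

**Theorem 3 (positive curvature).** Let $\kappa>0$. Assume one of the following:

- $X$ is a complete CAT($\kappa$) space, and $A$ lies in a closed ball of radius $R\in(0,\pi/(2\sqrt\kappa))$; or
- $X$ is a complete Riemannian manifold with sectional curvature at most $\kappa$, and (1) holds.

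Put $\chi=\tan(\sqrt\kappa R)/(\sqrt\kappa R)$.

- **(a)** Let $|A|=n$, $0<\varepsilon\le1$ and $(1+\varepsilon)\sqrt\kappa R\le\pi/2$. Given $\kappa$ and $R$, a randomized algorithm finds an $\varepsilon$-center with probability at least $3/4$ in $O\big(n(\chi/\varepsilon)^{1/3}+\chi/\varepsilon\big)$ operations.
- **(b)** Let $A$ be any compact set, for example the support of a measure as in [AN]. A deterministic iteration, with one farthest-point query and $O(1)$ operations per step, produces points $x_k$ such that
$$H(x_k)\le\Big(1+\frac{8\pi\chi}{k+2}\Big)r,\qquad d(x_k,c)\le\frac{2\pi\chi\,r}{\sqrt{k+2}}$$
for every $k\ge16\tan^2(\sqrt\kappa R)$. Its only parameter is $\kappa$.

Part (b) removes the lower curvature bound and the non-explicit constants of [AN]. It improves the radius error $O(k^{-1/2})$ of [AN] and of [GL, Theorem 2] to $O(1/k)$. It also allows sets of diameter up to $\pi/\sqrt\kappa$, twice the limit in [GL].

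**Scope.** Our algorithms use the primitives of [AN], but they are different iterations. The lower bounds concern the stated model, in which geodesics are not extended beyond their endpoints. Their hard instances are polyhedral spaces, so faster algorithms on particular manifolds are not excluded. We do not claim that the dependence on $\chi$, or the bound in Theorem 2(c), is sharp.

**Origin of the methods.** Several ingredients come from Euclidean optimization.

- Softmax smoothing is from [Ne]. Sampling from softmax weights computed at a reference point is from [CJJS1, ACJJS].
- Coupling two sequences follows [NS, Cu]. Using the coupling to absorb variance, and moving the reference point on a coin toss, follow [AZ, KHR].
- Hiding a chain of constraints among many components is from [WS, CJJS1].

The main new step in the upper bound is Lemma 4. It bounds each importance weight using only convexity along one geodesic, and it shows that a large weight forces enough progress to pay for its own variance. This avoids tangent vectors, proximal subproblems and logarithmic losses.

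## 2. Proof of Theorem 1

### 2.1 Preliminaries

In a Hadamard space the center exists and is unique [BH, II.2.7], and

$$d^2([u,v]_t,p)\le(1-t)\,d^2(u,p)+t\,d^2(v,p)-t(1-t)\,d^2(u,v). \tag{2}$$

Put $f_i=d^2(\cdot,a_i)$ and $f=\max_i f_i=H^2$. By (2),

$$r^2\le f([c,x]_t)\le(1-t)r^2+tf(x)-t(1-t)d^2(x,c).$$

Subtracting $r^2$, dividing by $t$ and letting $t\to0$ gives

$$d^2(x,c)\le f(x)-r^2. \tag{3}$$

The algorithm first computes $H(a_1)\in[r,2r]$. If this is zero, it returns $a_1$. Otherwise $n\ge2$, and we rescale distances so that $H(a_1)=1/2$. Then $1/4\le r\le1/2$.

Every point we construct lies in the convex ball $\bar B(c,r)$, which has diameter at most $1$. On this ball each $f_i$ is convex, $2$-Lipschitz and at most $1$. Since $f_i(c)\le r^2$, inequality (2) gives

$$d^2([z,a_i]_t,c)\le d^2(z,c)-t\,\big(f_i(z)-r^2\big)+t^2\qquad(0\le t\le1). \tag{4}$$

### 2.2 One round

Fix $0<\Delta\le1$. Our aim is to reduce the error $f-r^2$ from $\Delta$ to $\Delta/2$. Logarithms are natural unless a base is shown. Set

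$$\mu=\frac{\Delta}{4\log n},\qquad \rho=\Delta^{2/3},\qquad \alpha=\frac{\Delta^{1/3}}{64},\qquad \theta=\frac1{n+\Delta^{-2/3}},\qquad \eta=\alpha\theta .$$

These parameters satisfy

$$\eta\le\frac{\Delta}{64},\qquad \eta\, n^{1/4}\le1,\qquad \eta^2n^{1/4}\le\theta\mu. \tag{5}$$

The first two inequalities follow from $\theta\le\Delta^{2/3}$ and $\theta\le1/n$. For the third, AM–GM gives $\theta\le\Delta^{1/3}/(2\sqrt n)$. Hence $\alpha^2\theta n^{1/4}\le\Delta/(8192\,n^{1/4})\le\mu$, because $\log n\le4n^{1/4}$.

Define

$$F(x)=\mu\log\sum_{i=1}^n e^{f_i(x)/\mu},\qquad \Phi(x,z)=F(x)-r^2+d^2(z,c).$$

The function $F$ is convex along geodesics, because log-sum-exp is convex and increasing in each argument. Also $f\le F\le f+\Delta/4$, so $\Phi\ge0$.

A *round* transforms a pair $(x,z)$ as follows.

1. Compute $f_i(x)$ and $f_i(z)$ for all $i$.
2. If $f(z)>f(x)+\rho$, let $a_j$ be farthest from $z$ and **return** $(x,[z,a_j]_{\rho/2})$.
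3. Otherwise set $(x',z')=(x,z)$ and
$$p_i=e^{(f_i(x)-F(x))/\mu},\qquad q_i=(1-\alpha)p_i+\frac\alpha n,\qquad \lambda=F(x)-\frac{\alpha\Delta}8 .$$
Both $p$ and $q$ are probability vectors. Repeat the following iteration.
   - Put $y=[x,z']_\alpha$. Draw $i$ from $q$ and compute $w_i=e^{(f_i(y)-\lambda)/\mu}/q_i$.
   - Replace $z'$ by $[z',a_i]_{\eta w_i}$.
   - Toss an independent coin with heads probability $\theta$. On heads, set $x'=y$.
   - Leave the loop if the coin showed heads or if $d(z,z')>\rho$.
4. **Return** $([x,x']_{1/2},[z,z']_{1/2})$.

An iteration costs $O(1)$ operations, and the expected number of iterations is at most $1/\theta$. So a round has expected cost $O(n+\Delta^{-2/3})$.

In the analysis, $w_i$ is defined by the same formula for every index $i$, whether or not it is drawn.

**Lemma 4.** At the start of every iteration, for every $i$,

$$\mu\log w_i\le\alpha\Big(f_i(z')-F(x)+\frac{3\Delta}8\Big). \tag{6}$$

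Moreover $w_i\le n^{1/4}$. In particular $\eta w_i\le1$, so the update of $z'$ is a legal operation.

*Proof.* Weighted AM–GM gives $q_i\ge p_i^{1-\alpha}n^{-\alpha}$. Therefore

$$\mu\log q_i\ge(1-\alpha)\big(f_i(x)-F(x)\big)-\frac{\alpha\Delta}4 .$$

Convexity gives $f_i(y)\le(1-\alpha)f_i(x)+\alpha f_i(z')$. Substituting both bounds into

$$\mu\log w_i=f_i(y)-F(x)+\frac{\alpha\Delta}8-\mu\log q_i$$

proves (6).

At the start of an iteration we have $d(z,z')\le\rho$, and the test in step 2 has failed. So

$$f_i(z')\le f(z)+2\rho\le F(x)+3\rho .$$

Since $\Delta\le\rho$, inequality (6) gives $\mu\log w_i\le4\alpha\rho=\Delta/16=\frac\mu4\log n$. The last assertion follows from (5). ∎

Call $x$ *bad* if $f(x)-r^2>\Delta/2$.

**Lemma 5.** If $x$ is bad, each iteration decreases $\Phi(x',z')$ by at least $\eta\Delta/8$ in conditional expectation.

*Proof.* Condition on the state at the start of the iteration, where $x'=x$. Write $w=w_i$ for the weight of the random index.

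By the definition of the weights,

$$F(y)=\lambda+\mu\log\mathbb E w\le\lambda+\mu\,\mathbb E(w-1).$$

So the expected change of $F(x')$ is

$$\theta\big(F(y)-F(x)\big)\le-\frac{\eta\Delta}8+\theta\mu\,\mathbb E(w-1). \tag{7}$$

Since $F(x)>r^2+\Delta/2$, inequality (6) gives

$$f_i(z')-r^2\ge\frac\mu\alpha\log w+\frac\Delta8 .$$

By (4) with $t=\eta w$, the change of $d^2(z',c)$ is at most

$$-\theta\mu\,w\log w-\frac{\eta\Delta}8\,w+\eta^2w^2. \tag{8}$$

Adding (7) and the expectation of (8), the expected change of $\Phi$ is at most

$$-\frac{\eta\Delta}8+\mathbb E\Big[\eta^2w^2-\frac{\eta\Delta}8\,w-\theta\mu\,(w\log w-w+1)\Big].$$

The expression in brackets is never positive:

- If $w\le8$, then $\eta w\le\Delta/8$ by (5), and $w\log w-w+1\ge0$.
- If $w>8$, then $\log w>2$, so $w\log w-w+1\ge w$. Also $\eta^2w\le\theta\mu$, by Lemma 4 and (5). ∎

**Lemma 6.** If $x$ is bad, a round decreases $\Phi$ by at least $\alpha\Delta/16$ in expectation.

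*Proof.* Note that $\rho^2/4=16\alpha\Delta$.

Suppose the round ends in step 2. Then $f_j(z)-r^2>\rho$, and (4) with $t=\rho/2$ gives a decrease of at least $\rho^2/4$.

Otherwise, let $\tau$ be the number of iterations, and let $h$ be the probability that the last coin shows heads. Then

$$h=\sum_{k\ge1}\theta\,\Pr(\tau\ge k)=\theta\,\mathbb E\tau .$$

The potential is bounded and $\mathbb E\tau<\infty$. So Lemma 5 and optional stopping show that, at the end of the loop,

$$\mathbb E\,\Phi(x',z')\le\Phi(x,z)-\frac{\eta\Delta}8\,\mathbb E\tau=\Phi(x,z)-\frac{\alpha\Delta}8\,h .$$

By convexity of $F$ and by (2), the potential of the returned pair is at most

$$\tfrac12\Phi(x,z)+\tfrac12\Phi(x',z')-\tfrac14d^2(z,z').$$

If the last coin shows tails, then $d(z,z')>\rho$. So the expected decrease is at least

$$\frac{\alpha\Delta}{16}\,h+\frac{\rho^2}4\,(1-h)\ge\frac{\alpha\Delta}{16}.\qquad∎$$

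### 2.3 Halving the error

**Lemma 7.** There is a procedure of expected cost $O(n\Delta^{-1/3}+\Delta^{-1})$ that takes any held point $x_0$ and returns a point $x$. If $f(x_0)-r^2\le\Delta$, then $f(x)-r^2\le\Delta/2$ with probability at least $1/2$.

*Proof.* Run $L=\lceil96/\alpha\rceil$ rounds, starting from $(x_0,x_0)$. Among the points $x$ evaluated in step 1 of these rounds, return one with least $f(x)$. The expected cost is $O(L(n+\Delta^{-2/3}))$, as claimed.

Suppose $f(x_0)-r^2\le\Delta$. By (3), $\Phi(x_0,x_0)\le3\Delta$. Let $S\le L$ be the number of consecutive initial rounds that start with a bad $x$. Lemma 6, optional stopping and $\Phi\ge0$ give

$$\frac{\alpha\Delta}{16}\,\mathbb ES\le3\Delta .$$

So $\mathbb ES\le L/2$. The output is bad only if $S=L$, and this has probability at most $1/2$. ∎

*Proof of Theorem 1.* Let $J=\lceil\log_2(8/\varepsilon)\rceil$. Start from $a_1$, whose error is at most $1$. For $j=0,\dots,J-1$, run $J-j+3$ independent copies of the procedure of Lemma 7 from the current point, with $\Delta=2^{-j}$, and keep the best output.

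Except with probability at most $\sum_j2^{-(J-j+3)}\le1/8$, the final point satisfies

$$f(x)-r^2\le2^{-J}\le\varepsilon/8\le2\varepsilon r^2 .$$

It is then an $\varepsilon$-center. The expected cost is

$$\sum_{j<J}(J-j+3)\,O\big(n2^{j/3}+2^j\big)=O\big(n\varepsilon^{-1/3}+\varepsilon^{-1}\big).$$

Abort if the cost exceeds eight times this bound. By Markov's inequality, this adds at most $1/8$ to the failure probability. ∎

## 3. Proof of Theorem 2

### 3.1 A family of Hadamard spaces

Let $E$ be a Euclidean space. Let $C_1,\dots,C_n\subset E$ be closed convex polyhedra, with chosen points $b_i\in C_i$. Form $X$ by gluing each $C_i\times[0,1]$ to $E$ along $C_i\times\{0\}=C_i$.

Reshetnyak's theorem [BH, II.11.1] states that gluing two CAT(0) spaces along a common complete convex subspace gives a CAT(0) space. Hence $X$ is a Hadamard space, and $E$ is convex in it.

Call $C_i\times(0,1]$ *page $i$*. The input point $a_i$ is $(b_i,1)$ in page $i$. The *shadow* $\bar u\in E$ of a point $u\in X$ is its $E$-coordinate. The shadow map is $1$-Lipschitz.

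For $n\ge2$, any $u\in X$ and any $g\in\bigcap_iC_i$,

$$H(u)\ge1+\max_i\operatorname{dist}(\bar u,C_i),\qquad r\le1+\tfrac12\max_i|g-b_i|^2. \tag{9}$$

To see the first bound, suppose $u$ is not in page $i$. A path from $u$ to $a_i$ must reach $C_i$ and then climb to height $1$, so $d(u,a_i)\ge1+\operatorname{dist}(\bar u,C_i)$. At least one such $i$ exists, and a page containing $u$ contributes $0$ to the maximum. The second bound follows from $d(g,a_i)=\sqrt{1+|g-b_i|^2}$.

**Lemma 8.** Let $G\subset E$ be closed and convex, with nearest-point projection $P$. Let $u,v\in X$ have shadows in $G$, and let $I$ be the set of indices of the pages containing $u$ or $v$. Suppose $P(C_i)\subset C_i$ for all $i\in I$. Then the geodesic from $u$ to $v$ lies in

$$Y=G\cup\bigcup_{i\in I}(C_i\cap G)\times[0,1],$$

and it is the unique shortest path from $u$ to $v$ in $Y$.

*Proof.* Since $E$ is convex, the geodesic meets no page outside $I$. Apply $P$ to its $E$-coordinate, keeping the page and the height. The result is a path in $Y$ with the same endpoints and no greater length. Geodesics in $X$ are unique, so this path is the geodesic. ∎

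### 3.2 Part (a)

It suffices to treat $n=3$, since for larger $n$ we can repeat $a_1$.

Put $s=2\sqrt\varepsilon\le1/4$. Write points of $E=\mathbb R^2\times\mathbb R$ as $(\xi,\zeta)$. Let $e_1,e_2,e_3\in\mathbb R^2$ be unit vectors at mutual angles $2\pi/3$. Define

$$\nu_i=(e_i,-s),\qquad C_i=\{x:\langle x,\nu_i\rangle\ge0\},\qquad b_i=(s^2e_i,\,s).$$

Taking $g=0$ in (9) gives $r\le1+\frac{17}{32}s^2$. Hence

$$(1+\varepsilon)r<1+0.8\,s^2. \tag{10}$$

*All shadows stay in the thin cone* $W=\{x:\langle x,\nu_i\rangle\le0\text{ for }i=1,2,3\}$. The points $b_i$ lie in $W$. By Lemma 8, it is enough to show that the projection $P$ onto $W$ maps each $C_i$ into itself.

Let $x\in C_i$. Write $Px=x-\sum_j\gamma_j\nu_j$, where $\gamma_j\ge0$ and $\gamma_j\langle Px,\nu_j\rangle=0$. If $\gamma_i>0$, then $\langle Px,\nu_i\rangle=0$. If $\gamma_i=0$, then $\langle Px,\nu_i\rangle\ge\langle x,\nu_i\rangle\ge0$, because $\langle\nu_i,\nu_j\rangle=s^2-\frac12<0$ for $j\ne i$. In both cases $Px\in C_i$.

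*Each operation makes little progress towards the apex.* Since $e_1+e_2+e_3=0$, every point of $W$ satisfies $\zeta\ge0$ and $-2s\zeta\le\langle\xi,e_k\rangle\le s\zeta$. So the linear function $\ell_k=\zeta-2s\langle\xi,e_k\rangle$ satisfies

$$(1-2s^2)\,\zeta\le\ell_k\le(1+4s^2)\,\zeta\quad\text{on }W .$$

The gradient of $\ell_k$ is orthogonal to $\nu_i$ for $i\ne k$. Therefore projection onto a half-space $\{\ell_k\ge\text{const}\}$ preserves $C_i$ for $i\ne k$.

Given held points $u,v$, choose a page $k$ that contains neither. By Lemma 8, every point of the geodesic from $u$ to $v$ has a shadow with $\ell_k\ge\min\{\ell_k(\bar u),\ell_k(\bar v)\}$. That shadow therefore has

$$\zeta\ge\frac{1-2s^2}{1+4s^2}\min\{\zeta(\bar u),\zeta(\bar v)\}\ge(1-6s^2)\min\{\zeta(\bar u),\zeta(\bar v)\}.$$

After $N\le1/(48s^2)=1/(192\varepsilon)$ operations, every held point $u$ has $\zeta(\bar u)\ge s(1-6s^2N)\ge7s/8$. Some $i$ has $\langle\xi(\bar u),e_i\rangle\le0$. For this $i$,

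$$\operatorname{dist}(\bar u,C_i)\ge\frac{7s^2}{8\sqrt{1+s^2}}>0.8\,s^2 .$$

By (9) and (10), $u$ is not an $\varepsilon$-center. ∎

### 3.3 Hidden chains

Let $E=\mathbb R^T$ with $T\ge2$, and let $b>0$. Define

$$Q_1=\{x:x_1\ge b\},\qquad Q_t=\{x:x_t\ge x_{t-1}\}\quad(2\le t\le T).$$

Given sets $S_2,\dots,S_T\subset\{2,\dots,n\}$, put

$$C_1=Q_1,\quad b_1=(b,0,\dots,0),\qquad C_i=\bigcap_{t:\,i\in S_t}Q_t,\quad b_i=0\quad(i\ge2).$$

An empty intersection means $E$. Taking $g=(b,\dots,b)$ in (9) gives

$$r\le1+Tb^2/2. \tag{11}$$

Let $G_t=\{x\ge0:x_{t+1}=\dots=x_T=0\}$. All input points have shadows in $G_1$.

**Lemma 9.** Let $1\le t<T$. Suppose that $u,v$ have shadows in $G_t$, and that neither lies in a page indexed by $S_{t+1}$. Then all shadows of the geodesic from $u$ to $v$ lie in $G_t$. Moreover, its length and the coordinates of its points are determined by $u$, $v$ and $S_2,\dots,S_t$.

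*Proof.* The projection onto $G_t$ takes the positive parts of the first $t$ coordinates and sets the others to zero. It maps $Q_j$ into itself for every $j\ne t+1$. So Lemma 8 applies with $G=G_t$. Since $G_t\subset Q_j$ for $j>t+1$, the space $Y$ of that lemma is determined by the pages of $u,v$ and by $S_2,\dots,S_t$. ∎

### 3.4 Part (b)

Take $T=\lfloor(6\varepsilon)^{-1/3}\rfloor\ge2$ and $b=T^{-2}$. If $n<2T$, then $n\varepsilon^{-1/3}=O(1/\varepsilon)$ and part (a) suffices. So assume $n\ge2T$.

Choose a uniformly random injection $\sigma:\{2,\dots,T\}\to\{2,\dots,n\}$, and put $S_t=\{\sigma(t)\}$.

Suppose a point $u$ has shadow $x$ with $x_T=0$. Then

$$(b-x_1)+\sum_{t=2}^T(x_{t-1}-x_t)=b, \tag{12}$$

so $x$ is at distance at least $b/(\sqrt2\,T)$ from some $Q_t$. By (9) and (11),

$$H(u)\ge1+\frac{T^{-3}}{\sqrt2}>\Big(1+\frac{T^{-3}}6\Big)\Big(1+\frac{T^{-3}}2\Big)\ge(1+\varepsilon)r .$$

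Hence no point with shadow in $G_{T-1}$ is an $\varepsilon$-center.

Fix the random choices of an algorithm that makes at most $n(T-1)/192$ operations. We follow its run with a counter $t$, called the *level*, which starts at $1$. Before each operation, while $t<T$, we *test* in turn whether each of the at most two operand pages equals $\sigma(t+1)$. After a successful test, we increase $t$ and restart the tests for this operation.

Since $\sigma$ is injective, one operation causes at most two successes, and so at most six tests. The whole run makes at most $n(T-1)/32$ tests.

By Lemma 9 and induction, the following holds as long as $t<T$: all held points have shadows in $G_t$, and the run so far is determined by the outcomes of the tests. In particular, the algorithm can succeed only if level $T$ is reached.

Condition on the history at the moment a level $t<T$ is entered. This history depends only on $\sigma(2),\dots,\sigma(t)$. So $\sigma(t+1)$ is uniform on $n-t\ge n/2$ indices. Until the next success, the indices tested form a fixed sequence. Call a level *fast* if it is left within $n/16$ tests. Each level is then fast with probability at most $1/8$.

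At most $(T-1)/2$ levels can use more than $n/16$ tests each. So reaching level $T$ requires at least $(T-1)/2$ fast levels. By Markov's inequality, this has probability at most $1/4$.

Averaging over the algorithm's random choices, there is a fixed $\sigma$ on which it succeeds with probability at most $1/4$. So $\Omega(nT)=\Omega(n\varepsilon^{-1/3})$ operations are necessary. Together with (a), this proves (b). ∎

### 3.5 Part (c)

The case $n=3$ follows from (a), so let $n\ge4$. Take $T=\lfloor1/(16\sqrt\varepsilon)\rfloor\ge2$ and $b=T^{-3/2}/8$. Split the operations of a deterministic algorithm into consecutive blocks of $\lfloor n/4\rfloor$.

We define $S_{t+1}$ for $t=1,\dots,T-1$ in turn. Given $S_2,\dots,S_t$, run the algorithm with all later sets empty. Let $S_{t+1}$ consist of those $i\ge2$ whose page contains no operand of block $t$. Then

$$|S_{t+1}|\ge n-1-n/2\ge n/4 .$$

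By Lemma 9 and induction, the first $t$ blocks are unchanged by this choice of $S_{t+1}$ and by any choice of the later sets. The points they produce have shadows in $G_t$.

So on the final instance, an algorithm that makes at most $(T-1)\lfloor n/4\rfloor$ operations outputs a point $u$ whose shadow $x$ has $x_T=0$. Let $D=\max_i\operatorname{dist}(x,C_i)$. We claim that $D\ge b/(8\sqrt T)$.

This is clear if $b-x_1\ge b/2$. Otherwise put $v_t=\max\{x_{t-1}-x_t,0\}$. By (12) and Cauchy–Schwarz,

$$\sum_{t=2}^Tv_t^2\ge\frac{b^2}{4T}.$$

If $y\in C_i$ and $i\in S_t$, then $v_t\le|x_{t-1}-y_{t-1}|+|x_t-y_t|$. Hence

$$\sum_{t:\,i\in S_t}v_t^2\le4\operatorname{dist}^2(x,C_i).$$

Summing over $i$ gives $\frac n4\cdot\frac{b^2}{4T}\le4nD^2$, which proves the claim.

By (9) and (11),

$$H(u)\ge1+\frac{T^{-2}}{64}>\Big(1+\frac{T^{-2}}{256}\Big)\Big(1+\frac{T^{-2}}{128}\Big)\ge(1+\varepsilon)r .$$

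So $\Omega(nT)=\Omega(n\varepsilon^{-1/2})$ operations are necessary. ∎

## 4. Proof of Theorem 3

### 4.1 Reduction to a Hadamard space

In the Riemannian case, Whitehead's convexity theorem [Ch, §IX.6] shows that under (1) any two points of $\bar B(o,R)$ are joined by a unique minimizing geodesic, which stays in the ball. This geodesic depends continuously on its endpoints, because $2R<\operatorname{inj}M$.

The ball is locally CAT($\kappa$) [BH, II.1A.6]. A locally CAT($\kappa$) space with unique, continuously varying geodesics is CAT($\kappa$) [BH, II.4.9]. Under (1), $H$ has a unique minimizer on $M$, and it lies in the ball [Af]. So we may replace $M$ by the complete CAT($\kappa$) space $\bar B(o,R)$.

It therefore suffices to treat CAT($\kappa$) spaces. Rescale so that $\kappa=1$. We may assume $0<r\le R<\pi/2$.

The *Euclidean cone* $\hat X$ consists of pairs $(s,x)$ with $s\ge0$, all pairs with $s=0$ being identified. Its metric is

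$$\hat d^{\,2}\big((s,x),(s',x')\big)=s^2+s'^2-2ss'\cos\min\{d(x,x'),\pi\}.$$

By Berestovskii's theorem, the cone over a CAT(1) space is CAT(0) [BH, II.3.14]. It is complete when $X$ is [BH, I.5.9]. We run our algorithms on $\hat A=\{(1,a):a\in A\}$.

Each operation in $\hat X$ costs $O(1)$ operations in $X$. Indeed, let $s,s'>0$ and $0<\omega=d(x,x')<\pi$. Write the complex number $(1-t)s+ts'e^{\mathrm i\omega}$ as $s''e^{\mathrm i\varphi}$, with $s''>0$ and $0\le\varphi\le\omega$. The cone over the geodesic from $x$ to $x'$ is a planar sector, so

$$[(s,x),(s',x')]_t=\big(s'',[x,x']_{\varphi/\omega}\big).$$

The case $\omega=0$ is trivial. The ball of radius $R$ containing $A$ is convex [BH, II.1.4]. So all base points stay in it, and $\omega\le2R<\pi$ always holds.

The squared objective in the cone is

$$\hat f(s,x)=1+s^2-2s\cos\min\{H(x),\pi\}.$$

This is at least $1$ if $H(x)\ge\pi/2$. Otherwise

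$$\hat f(s,x)=\sin^2H(x)+\big(s-\cos H(x)\big)^2. \tag{13}$$

So $\hat A$ has radius $\sin r$. Its center is $\hat c=(\cos r,c)$, where $c$ is the unique minimizer of $H$.

**Lemma 10.** Suppose $\hat f(s,x)\le(1+\gamma)\sin^2r$ and $\gamma\tan^2r<1$. Then

$$H(x)-r\le\frac\pi2\,\gamma\tan r,\qquad d(x,c)\le\frac\pi2\sqrt\gamma\,\tan r .$$

*Proof.* The hypotheses give $\hat f(s,x)<1$. So $H=H(x)$ lies in $[r,\pi/2)$. By (13),

$$\gamma\sin^2r\ge\sin^2H-\sin^2r=\sin(H-r)\sin(H+r)\ge\frac2\pi(H-r)\sin r\cos r .$$

This proves the first bound.

By (3) in the cone,

$$\hat d^{\,2}((s,x),\hat c)\le\gamma\sin^2r<\cos^2r .$$

The formula for $\hat d$ then forces $d(x,c)<\pi/2$. It also shows that the left side is at least $\cos^2r\,\sin^2d(x,c)$. So $\sin d(x,c)\le\sqrt\gamma\tan r$, which gives the second bound. ∎

Since $\tan t/t$ is increasing on $(0,\pi/2)$, we also have $\tan r\le\chi r$.

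### 4.2 Part (a)

Put $\gamma=\varepsilon/(2\chi)$. Then

$$\gamma\tan^2r\le\tfrac12\,\varepsilon R\tan R\le\tfrac12\Big(\frac\pi2-R\Big)\tan R\le\tfrac12 .$$

Apply Theorem 1 in $\hat X$ with accuracy $\gamma/3$. This has the stated cost. With probability at least $3/4$, the output satisfies

$$\hat f(s,x)\le(1+\gamma/3)^2\sin^2r\le(1+\gamma)\sin^2r .$$

Lemma 10 then gives $H(x)-r\le\frac\pi2\gamma\chi r\le\varepsilon r$. ∎

### 4.3 Part (b)

First consider a compact set $A$ in a Hadamard space. Take $x_0=z_0\in A$ and $t_k=2/(k+2)$, and iterate

$$x_{k+1}=[x_k,z_k]_{t_k},\qquad a^{(k)}=\text{a point of }A\text{ farthest from }x_{k+1},\qquad z_{k+1}=[z_k,a^{(k)}]_{t_k}.$$

Write $t=t_k$ and $a=a^{(k)}$. By (2),

$$f(x_{k+1})=d^2(x_{k+1},a)\le(1-t)f(x_k)+t\,d^2(z_k,a),$$

$$d^2(z_{k+1},c)\le(1-t)\,d^2(z_k,c)+t\,r^2-t(1-t)\,d^2(z_k,a).$$

Put $\Psi_k=f(x_k)-r^2+d^2(z_k,c)$. Adding the two inequalities and using $d(z_k,a)\le2r$ gives

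$$\Psi_{k+1}\le(1-t_k)\Psi_k+4r^2t_k^2 .$$

Since $t_0=1$, we have $\Psi_1\le4r^2$. Since $(k+1)/(k+2)^2\le1/(k+3)$, induction gives

$$f(x_k)-r^2\le\Psi_k\le\frac{16r^2}{k+2}\qquad(k\ge1). \tag{14}$$

Now run this iteration in the cone. If $a$ is farthest from $x$ in $A$, then $(1,a)$ is farthest from $(s,x)$ in $\hat A$. So a step uses one farthest-point query and $O(1)$ operations in $X$.

By (14), the $k$th iterate $(s_k,x_k)$ satisfies

$$\hat f(s_k,x_k)\le(1+\gamma)\sin^2r,\qquad \gamma=\frac{16}{k+2}.$$

If $k\ge16\tan^2R$, then $\gamma\tan^2r<1$. Lemma 10 and $\tan r\le\chi r$ give both stated bounds. ∎

## References

- **[ACJJS]** H. Asi, Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. *Stochastic bias-reduced gradient methods.* arXiv:2106.09481, 2021.
- **[Af]** B. Afsari. *Riemannian $L^p$ center of mass: existence, uniqueness, and convexity.* Proc. Amer. Math. Soc. 139 (2011).
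- **[AN]** M. Arnaudon, F. Nielsen. *On approximating the Riemannian 1-center.* Comput. Geom. 46 (2013), 93–104. arXiv:1101.4718.
- **[AZ]** Z. Allen-Zhu. *Katyusha: the first direct acceleration of stochastic gradient methods.* STOC 2017.
- **[BC]** M. Bădoiu, K. L. Clarkson. *Smaller core-sets for balls.* SODA 2003.
- **[BH]** M. R. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature.* Springer, 1999.
- **[Ch]** I. Chavel. *Riemannian Geometry: A Modern Introduction*, 2nd ed. Cambridge University Press, 2006.
- **[CJJS1]** Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. *Thinking inside the ball: near-optimal minimization of the maximal loss.* arXiv:2105.01778, 2021.
- **[CJJS2]** Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. *A whole new ball game: a primal accelerated method for matrix games and minimizing the maximum of smooth functions.* arXiv:2311.10886, 2023.
- **[CK]** C. Criscitiello, J. Kim. *Horospherically convex optimization on Hadamard manifolds, Part I: analysis and algorithms.* arXiv:2505.16970, 2025.
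- **[Cu]** A. Cutkosky. *Anytime online-to-batch, optimism and acceleration.* ICML 2019.
- **[GL]** A. Goodwin, A. S. Lewis. *Minimal enclosing balls via geodesics.* arXiv:2603.15488, 2026.
- **[KHR]** D. Kovalev, S. Horváth, P. Richtárik. *Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop.* ALT 2020.
- **[LLN]** A. S. Lewis, G. López-Acedo, A. Nicolae. *Horoballs and the subgradient method.* arXiv:2403.15749, 2024.
- **[Ne]** Yu. Nesterov. *Smooth minimization of non-smooth functions.* Math. Program. 103 (2005).
- **[NS]** Yu. Nesterov, V. Shikhman. *Quasi-monotone subgradient methods for nonsmooth convex minimization.* J. Optim. Theory Appl. 165 (2015).
- **[WS]** B. Woodworth, N. Srebro. *Tight complexity bounds for optimizing composite objectives.* NeurIPS 2016.
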